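\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Polar cylinders over arbitrary fields]{Polar cylinders in Du Val del Pezzo surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a del Pezzo surface with Du Val singularities over an arbitrary field. We decide whether $S$ contains a $(-K_S)$-polar cylinder, and we show that if it does, then it contains an $H$-polar cylinder for every ample $\Q$-divisor $H$. There is no restriction on the characteristic or the Picard rank, and $S$ need not be geometrically normal. This determines, over every field, which anticanonical cones over such surfaces carry a nontrivial $\Ga$-action.
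\end{abstract}

\maketitle

The ground field $k$ is arbitrary. Surfaces are normal and projective with $H^0(\mathcal{O})=k$, curves are integral, and intersection numbers are computed over $k$. The word \emph{singular} means non-regular.

\section{Introduction}

An ample Cartier divisor $H$ on a surface $S$ defines the generalised cone
$$
\mathrm{Spec}\Big(\bigoplus_{n\geqslant 0}H^0\big(S,\mathcal{O}_S(nH)\big)\Big).
$$
Kishimoto, Prokhorov and Zaidenberg discovered that actions of the additive group on this cone are detected by certain open subsets of $S$.

\begin{definition}
A \emph{cylinder} in $S$ is an open subset isomorphic to $Z\times\Aff^1_k$, where $Z$ is an affine curve. It is \emph{$H$-polar}, for a $\Q$-divisor $H$, if its complement is the support of an effective $\Q$-divisor $D\sim_\Q H$.
\end{definition}

The cone has a nontrivial $\Ga$-action exactly when $S$ contains an $H$-polar cylinder (\cite{KPZ13}; see Lemma~\ref{lemma:cone} for arbitrary $k$). For del Pezzo surfaces with Du Val singularities, the basic result is due to Cheltsov, Park and Won.

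\begin{theorem}[{\cite[Theorem~1.5]{CPW16b}}]\label{theorem:CPW}
Let $k$ be algebraically closed of characteristic $0$. A Du Val del Pezzo surface $S$ of degree $d$ has no $(-K_S)$-polar cylinder exactly in the following cases: $d=3$ and $S$ is smooth; $d=2$ and all singular points are of type $\rA_1$; $d=1$ and all singular points are of types $\rA_1$, $\rA_2$, $\rA_3$, $\rD_4$.
\end{theorem}

This theorem has been developed in three directions. The first concerns other polarisations. Over the same fields, a $(-K_S)$-polar cylinder guarantees an $H$-polar cylinder for every ample $H$. This is proved in \cite{CPW17} for smooth surfaces, by Sawahara \cite{Sa23,Sa24b} for $d\geqslant 2$, and by Belousov and Viswanathan \cite{BV25} for $d=1$. The second concerns non-closed fields of characteristic $0$. Here Dubouloz and Kishimoto \cite{DK18} and Sawahara \cite{Sa24a} settled the case of Picard rank one, for smooth and singular surfaces respectively. The third concerns algebraically closed fields of positive characteristic, where Lee, Nagaoka and Sawahara \cite{LNS26} found the Du Val del Pezzo surfaces that contain no cylinder at all. This also decides the polar problem in Picard rank one.

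In this article we remove all assumptions on the field and the Picard rank, and we construct cylinders for all polarisations. By a \emph{Du Val del Pezzo surface} we mean a surface $S$ with ample $-K_S$ whose singular points are rational double points. Its degree is $d=K_S^2$. Nothing is assumed about $S_{\bar k}$, so generic fibres of del Pezzo fibrations with canonical singularities are covered in every characteristic.

The types of singular $k$-points are described in Subsection~\ref{subsection:types}. The symbols $\rA_n$, $\rD_n$, $\rE_n$ are reserved for split points, whose exceptional curves are all isomorphic to $\PP^1_k$. A point whose exceptional locus has no $k$-point is of type $\rA_{n}^*$ with $n$ odd. The other non-split types are ${}^2\rA_n$, ${}^2\rD_n$, ${}^3\rD_4$ and ${}^2\rE_6$. A \emph{line} is a curve $L\cong\PP^1_k$ with $L^2=-1$ on the minimal resolution, or its image on $S$. We write $({}^2\rA_{2n-1})'$ when a line meets the central exceptional curve.

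\begin{theorem}\label{theorem:main}
Let $S$ be a Du Val del Pezzo surface of degree $d$ over an arbitrary field $k$.
\begin{itemize}
\item[I.] There is no $(-K_S)$-polar cylinder in $S$ in the following cases:
\begin{enumerate}
\item $d=1$ and every singular $k$-point has one of the types
\begin{gather*}
\rA_1,\ \rA_2,\ \rA_3,\ \rD_4,\quad {}^2\rD_4,\ {}^3\rD_4,\ {}^2\rD_5,\ {}^2\rE_6,\\
{}^2\rA_2,\ldots,{}^2\rA_6,\ ({}^2\rA_7)',\quad \rA_1^*,\ \rA_3^*,\ \rA_5^*,\ \rA_7^*;
\end{gather*}
\item $d=2$ and every singular $k$-point has one of the types
$$
\rA_1,\quad {}^2\rA_2,\ {}^2\rA_3,\ {}^2\rA_4,\ ({}^2\rA_5)',\quad \rA_1^*,\ \rA_3^*,\ \rA_5^*;
$$
\item $d=3$ and every singular $k$-point has type $\rA_1^*$;
\item $d=4$, every singular $k$-point has type $\rA_1^*$, and $S$ contains no line;
\item $d\geqslant5$, $S(k)=\varnothing$, and $S$ is not the product of a conic and $\PP^1_k$.
\end{enumerate}
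\item[II.] In all other cases, $S$ contains an $H$-polar cylinder for every ample $\Q$-divisor $H$.
\end{itemize}
\end{theorem}

The conditions on singular points hold vacuously if there is no singular $k$-point. In Picard rank one every cylinder is $(-K_S)$-polar. In that case, and in characteristic $0$, the list agrees with \cite{DK18,Sa24a}; the division of the non-split types that it uses first appeared in \cite{Sa24a}. Together with Lemma~\ref{lemma:cone}, the theorem has the following consequences.

\begin{corollary}
The generalised cone over $(S,-K_S)$ has a nontrivial $\Ga$-action if and only if $S$ is not listed in Theorem~\ref{theorem:main}~(I). In that case so does the cone over $(S,H)$ for every ample Cartier divisor $H$.
\end{corollary}

\begin{corollary}
Theorem~\ref{theorem:CPW} holds over algebraically closed fields of every characteristic. Over an arbitrary field, a regular del Pezzo surface of degree $d\leqslant4$ has an anticanonical polar cylinder if and only if $d=4$ and it contains a line.
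\end{corollary}

The proof of (I) starts, as in \cite{KPZ14,CPW16a,CPW16b}, from a divisor of discrepancy $-2$ and a convexity argument. At some non-split points we use the exact value $-2$, and not only the failure of log canonicity. Regular points are handled by induction on the degree. For (II), we subtract from $H$ the largest possible multiple of one curve and control what remains by the Hodge index theorem. Neither part uses a classification of del Pezzo surfaces.

\section{Preliminaries}

\subsection{Local inequalities}

Let $V$ be a regular surface and let $\Sigma$ be a prime divisor over $V$ such that $k$ is algebraically closed in $k(\Sigma)$. The centre of $\Sigma$ on any model is then a curve or a $k$-point. For a $\Q$-divisor $\Delta$ on $V$, let $c(\Delta)$ be the coefficient of $\Sigma$ in the log pull-back of $\Delta$, that is, minus the discrepancy. The function $c$ is affine and non-decreasing, and depends only on the components that contain the centre.

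The following facts are known in characteristic $0$. In particular, (3) is Cheltsov's inequality \cite[Theorem~13]{Ch14}. We give a proof that works over any field.

\begin{lemma}\label{lemma:local}
Suppose that the centre of $\Sigma$ on $V$ is a point $P$. Let $C$, $C_1$, $C_2$ be curves regular at $P$, with $C_1$ and $C_2$ transversal. Let $\Omega$ be a $\Q$-divisor, effective near $P$, that does not contain the curves under consideration. Put $m=\mult_P\Omega$. Then $c(\Delta)\leqslant1$ in each of the following cases:
\begin{enumerate}
\item $\Delta=aC+\Omega$, where $a\leqslant1$ and $(\Omega\cdot C)_P\leqslant1$;
\item $\Delta=\Omega$ and $m\leqslant1$;
\item $\Delta=a_1C_1+a_2C_2+\Omega$, where $m\leqslant1$, $(\Omega\cdot C_1)_P\leqslant2(1-a_2)$ and $(\Omega\cdot C_2)_P\leqslant2(1-a_1)$;
\item $\Delta=aC+\Omega$, where $m\leqslant\min\{1,2(1-a)\}$ and $(\Omega\cdot C)_P\leqslant2$.
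\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $a=1$ and use induction on the number of blow ups needed to extract $\Sigma$. Blow up $P$ and let $G$ be the exceptional curve. The log pull-back is $\tilde C+mG+\tilde\Omega$ with $m\leqslant1$, so we may assume $\Sigma\neq G$. If the new centre is $\tilde C\cap G$, apply the induction hypothesis to $\tilde C$. Otherwise apply it to $G$. Statement (2) follows from (1) after one blow up.

For (3), blow up the centre of $\Sigma$ as long as it is a node of the total transform of $C_1+C_2$. The last exceptional curve $G$ defines a monomial valuation, with weights $p=\ord_GC_1$ and $q=\ord_GC_2$. Hence $\ord_G\Omega$ is at most $q(\Omega\cdot C_1)_P$ and at most $p(\Omega\cdot C_2)_P$. Averaging gives $\ord_G\Omega\leqslant q(1-a_2)+p(1-a_1)$. So the coefficient of $G$ in the log pull-back is
$$
pa_1+qa_2+\ord_G\Omega-(p+q-1)\leqslant1.
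$$
Since $\tilde\Omega\cdot G\leqslant m\leqslant1$, either $\Sigma=G$ or (1) applies to $G$.

For (4), blow up $P$. The exceptional curve $G$ has coefficient $a+m-1\leqslant1$, and (1) applies at the points of $G\setminus\tilde C$. At $G\cap\tilde C$ we use (3). Indeed, the local intersection numbers of $\tilde\Omega$ with $G$ and $\tilde C$ are at most $m\leqslant2(1-a)$ and $2-m\leqslant2(2-a-m)$, respectively.
\end{proof}

\subsection{Curves on weak del Pezzo surfaces}

The \emph{weight} of a curve $C$ on a regular surface $V$ is $e(C)=\dim_kH^0(C,\mathcal O_C)$. It divides the degree of every closed point of $C$ and the intersection number of $C$ with every integral divisor. Adjunction gives
$$
(K_V+C)\cdot C=-2\chi(\mathcal O_C)\geqslant-2e(C).
$$
If the left side is negative, then equality holds and $C$ is a conic over $H^0(C,\mathcal O_C)$ \cite[Lemma~10.6]{Ko13}. An integral conic over $k$ is either $\PP^1_k$, or regular without $k$-points, or singular. In the last case its only $k$-point is a double point, and blowing up this point produces a curve of weight $2$. Only $\PP^1_k$ carries a line bundle of odd degree.

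We call $C$ a \emph{$(-1)$-curve} if $C^2=K_V\cdot C=-e(C)$, and a \emph{$(-2)$-curve} if $C^2=-2e(C)$ and $K_V\cdot C=0$. Every curve with $C^2<0$ and $K_V\cdot C\leqslant0$ is of one of these two kinds. A $(-1)$-curve can be contracted to a regular point of degree $e(C)$ \cite[\S27]{Li69}. Lines are the $(-1)$-curves of weight one.

A \emph{weak del Pezzo surface} is a regular surface $Y$ with $-K_Y$ nef and big. These are exactly the minimal resolutions $\pi\colon Y\to S$ of Du Val del Pezzo surfaces. The morphism $\pi$ contracts the $(-2)$-curves, and $K_Y=\pi^*K_S$ (see \cite[\S27]{Li69}). Numerically trivial divisors on $Y$ are torsion. In characteristic $0$ this follows from the rationality of $Y_{\bar k}$, and in positive characteristic it is \cite[Theorem~4.1]{BT22}. The Hodge index theorem gives
\begin{equation}\label{eq:Hodge}
d\,X^2\leqslant(K_Y\cdot X)^2
\end{equation}
for every $\Q$-divisor $X$, with equality only if $X$ is numerically proportional to $K_Y$. In particular, if $d\geqslant2$, every curve $L$ with $-K_Y\cdot L=1$ is a line.

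A cylinder in a normal surface is regular and contains no complete curve. So, if $V$ is obtained from $Y$ by blow ups, the $H$-polar cylinders in $S$ are the same as the cylinders $V\setminus\Supp(D)$ with $D$ effective and numerically equivalent to the pull-back of $H$.

\begin{lemma}\label{lemma:blowup}
If $d\geqslant2$ and $P\in Y(k)$ lies on no $(-2)$-curve, then the blow up of $Y$ at $P$ is a weak del Pezzo surface.
\end{lemma}

\begin{proof}
Otherwise some curve $C$ satisfies $m>l>0$, where $m=\mult_PC$ and $l=-K_Y\cdot C$. The weight $e$ of its proper transform divides $m$ and $l$, so $m\geqslant l+e$. Adjunction on the blow up gives
$$
C^2\geqslant l+m(m-1)-2e\geqslant l^2+e(2l+e-3)\geqslant l^2,
$$
contrary to \eqref{eq:Hodge}.
\end{proof}

\subsection{Singularity types}\label{subsection:types}

Let $x$ be a singular point of $S$, let $R=\sum E_i$ be its reduced exceptional divisor, and let $\Phi$ be the fundamental cycle. We use Lipman's classification of rational double points \cite[\S24]{Li69}. The point $x$ is a $k$-point exactly when $R$ contains a curve of weight one. In this case $\Phi^2=-2$, and the intersection number of two adjacent curves is the larger of their weights. Either $x$ is \emph{split}, that is, $R$ is an $\rA_n$, $\rD_n$ or $\rE_n$ configuration of copies of $\PP^1_k$, or $R$ is one of the following chains $E_1,E_2,\ldots$.
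$$
\begin{array}{c|c|c|c}
\text{type}&\text{number of curves}&\text{weights}&\text{coefficients of }\Phi\\ \hline
{}^2\rA_{2n-1},\ {}^2\rA_{2n},\ \rA_{2n-1}^*&n&1,2,\ldots,2&1,\ldots,1\\
{}^2\rD_n\ (n\geqslant4)&n-1&1,\ldots,1,2&1,2,\ldots,2,1\\
{}^3\rD_4&2&1,3&2,1\\
{}^2\rE_6&4&1,1,2,2&2,3,2,1
\end{array}
$$
In the last three rows, every curve of weight one has an odd intersection number with a neighbour, so it is $\PP^1_k$. In the first row we call $Q=E_1$ the \emph{central curve}. The type is ${}^2\rA_{2n-1}$ if $Q\cong\PP^1_k$ and $n\geqslant2$, it is ${}^2\rA_{2n}$ if $Q$ is singular, and it is $\rA_{2n-1}^*$ if $Q(k)=\varnothing$.

\begin{definition}
A singular $k$-point of a Du Val del Pezzo surface of degree $d$ is \emph{mild} if $d\leqslant4$ and its type is listed for this degree in Theorem~\ref{theorem:main}~(I).
\end{definition}

Let $G$ be a curve and let $N$ be a negative definite collection of other curves. There is a unique $\Q$-divisor $X$ supported on $N$ such that $\hat G=G+X$ is orthogonal to all curves of $N$. This $X$ is effective, and it maximises $(G+X)^2$ among divisors supported on $N$. For $G\subset R$ we always take $N=R-G$. For example, in the first row of the table,
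$$
n\hat Q=nE_1+(n-1)E_2+\cdots+E_n,\qquad \hat Q^2=-\frac2n.
$$
Let $T$ be an effective $\Q$-divisor numerically proportional to $K_Y$. Write $T=T_R+T'$, where $T_R$ is supported on $R$ and $T'$ has no component in $R$. Since $T\cdot E_i=0$ for all $i$, negative definiteness gives, for every $G\subset R$,
\begin{equation}\label{eq:hat}
T_R\geqslant(\ord_GT)\,\hat G,\qquad T'\cdot\hat G=-(\ord_GT)\,\hat G^2.
\end{equation}

\subsection{Additive group actions}

The criterion of \cite{KPZ13} does not depend on the field.

\begin{lemma}\label{lemma:cone}
Let $H$ be an ample Cartier divisor on a surface $S$. The generalised cone over $(S,H)$ has a nontrivial $\Ga$-action if and only if $S$ contains an $H$-polar cylinder.
\end{lemma}

\begin{proof}
Let $A$ be the coordinate ring of the cone. An $H$-polar cylinder $Z\times\Aff^1$ has the form $\{f\neq0\}$, with $f\in A$ homogeneous of positive degree. After replacing $Z$ by a principal open subset, we may assume that $H$ is trivial on the cylinder. Then $A_f=k[Z][u^{\pm1},t]$, and the unit $f$ does not involve $t$. The action $t\mapsto t+\lambda f^n$ preserves $A$ for large $n$.

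Conversely, a nontrivial action can be replaced by a nontrivial homogeneous one. A local slice then gives $A_f=A_f^{\Ga}[t]$, with $t$ homogeneous and $f$ homogeneous and invariant. For these two facts over any field, see \cite[\S2]{Cr06}. After inverting more homogeneous invariants, we may assume that $\deg f>0$ and $A_f^{\Ga}=A'[u^{\pm1}]$, where $A'$ lies in degree $0$ and $\deg u>0$. The degree $0$ part of $A'[u^{\pm1},t]$ is a polynomial ring in one variable over $A'$. Hence $\{f\neq0\}\subset S$ is a cylinder.
\end{proof}

\section{Absence of cylinders}

Throughout this section, $S$ is a counterexample to Theorem~\ref{theorem:main}~(I) of the smallest possible degree $d$. In particular, all its singular $k$-points are mild. On the minimal resolution $Y$ we have a cylinder
$$
U=Y\setminus\Supp(D_0)\cong Z\times\Aff^1,\qquad 0\leqslant D_0\equiv-K_Y.
$$
We call a $\Q$-divisor on $Y$ \emph{anticanonical} if it is effective and numerically equivalent to $-K_Y$. The \emph{degree} of a curve $C$ is $-K_Y\cdot C$, and $C$ is \emph{essential} if its degree is positive.

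\subsection{The divisor at infinity}

Let $\bar Z$ be the regular completion of $Z$. Choose a regular surface $W$ that dominates $Y$ and $\bar Z\times\PP^1$ and is isomorphic to them over $U$. Let $\phi\colon W\to\bar Z$ be the projection, and let $\Sigma\cong\bar Z$ be the proper transform of $\bar Z\times\{\infty\}$. It is the only horizontal curve in $W\setminus U$. Since $k(\Sigma)\cong k(Z)\subset k(Y)$, the field $k$ is algebraically closed in $k(\Sigma)$. We use the function $c$ attached to $\Sigma$.

The support of $D_0$ contains the image of each fibre over $\bar Z\setminus Z$. We may exchange a small multiple of such a fibre for a multiple of any other fibre, at the cost of shrinking $Z$. So there are infinitely many choices of $D_0$ with the same $\Sigma$, and we may assume that $\bar Z\setminus Z$ has at least two points.

\begin{lemma}\label{lemma:convexity}
Let $T$ be an anticanonical $\Q$-divisor. Then $c(T)\leqslant2=c(D_0)$. Moreover, there is an anticanonical $\Q$-divisor $D$ with $c(D)=2$ whose support omits an essential component of $T$.
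\end{lemma}

\begin{proof}
The log pull-back of $T$ to $W$ has degree $2$ on the generic fibre of $\phi$. Its horizontal components other than $\Sigma$ meet $U$, so their coefficients are non-negative. For $T=D_0$ there are no such components. This proves the first assertion.

Choose $D_0\neq T$, and put $D=(1+\mu)D_0-\mu T$, where $\mu\geqslant0$ is the largest number for which $\pi_*D$ is effective. Then $D=\pi^*\pi_*D$ is effective and omits an essential component of $T$. Also $c(D)=2(1+\mu)-\mu c(T)\geqslant2$, so $c(D)=2$.
\end{proof}

We say that such a divisor $D$ is \emph{adapted} to $T$.

If $\Sigma$ is exceptional over $Y$, then $\Sigma\cong\PP^1_k$. Otherwise $\phi$ descends to $Y$, and
\begin{equation}\label{eq:section}
D_0=2\Sigma+\Theta,
\end{equation}
where $\Theta$ is effective and vertical and its support contains two whole fibres. Then $2(K_Y+\Sigma)\cdot\Sigma=(K_Y-\Theta)\cdot\Sigma<0$. In both cases $\bar Z$ is a conic, and hence $\chi(\mathcal O_Y)=1$. For $h\geqslant1$ and an integral divisor $X$ supported on $(-2)$-curves, Riemann--Roch now gives
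\begin{equation}\label{eq:RR}
h^0(-hK_Y-X)\geqslant1+\tfrac12\big(h(h+1)d+X^2\big).
\end{equation}

In the next three subsections we assume that the centre of $\Sigma$ on $S$ is a singular point $x$, and we exclude every mild type. The centre on $Y$ is a curve of weight one in $R$, or a $k$-point of $R$. A $k$-point lies only on curves of weight one. We always write $D=D_R+\Omega$, where $D_R=\sum a_iE_i$ and $\Omega$ has no component in $R$. For split points the arguments are variants of those in \cite[\S3]{CPW16b}.

\subsection{Del Pezzo surfaces of degree $1$}

Let $d=1$. By \eqref{eq:RR}, there is $T\in|-K_Y|$ with $T\geqslant\Phi$. It has a single essential component $C$, which has multiplicity one. For $D$ adapted to $T$ we obtain
\begin{equation}\label{eq:alcove}
1=D\cdot C\geqslant D_R\cdot C=-D_R\cdot T_R=\Omega\cdot T_R\geqslant\Omega\cdot\Phi.
\end{equation}

\begin{lemma}\label{lemma:d1A}
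If $d=1$, then $x$ is not of type $\rA_1$, $\rA_2$ or $\rA_3$.
\end{lemma}

\begin{proof}
Put $u_i=\Omega\cdot E_i$, so that $\sum u_i\leqslant1$. The vector $(a_i)$ is obtained from $(u_i)$ by the inverse Cartan matrix, whose entries are at most $1$. Hence $a_i\leqslant1$. By Lemma~\ref{lemma:local}~(1), the centre of $\Sigma$ is a node of $R$, and by symmetry we may assume that it is $E_1\cap E_2$. For $\rA_2$ we have
$$
u_1+2a_2=\tfrac53u_1+\tfrac43u_2,\qquad u_2+2a_1=\tfrac43u_1+\tfrac53u_2,
$$
and for $\rA_3$ we have
$$
u_1+2a_2=2u_1+2u_2+u_3,\qquad u_2+2a_1=\tfrac32u_1+2u_2+\tfrac12u_3.
$$
These numbers are at most $2$. So Lemma~\ref{lemma:local}~(3) gives $c(D)\leqslant1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:d1D}
If $d=1$, then $x$ is not of type $\rD_4$, ${}^2\rD_4$, ${}^3\rD_4$, ${}^2\rD_5$ or ${}^2\rE_6$.
\end{lemma}

\begin{proof}
There is a unique curve $G_0\subset R$ with $\Phi\cdot G_0\neq0$. We have $\Phi=2\hat G_0$ and $\hat G_0^2=-\frac12$. By \eqref{eq:hat} and \eqref{eq:alcove}, the number $a=\ord_{G_0}D$ equals $\Omega\cdot\Phi\leqslant1$.

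Put $(G,\Gamma)=(E_3,E_4)$ for ${}^2\rD_5$ and $(G,\Gamma)=(E_2,E_3)$ for ${}^2\rE_6$. For the other types put $G=\varnothing$. Every curve $E_i\neq G_0,G$ of weight one has coefficient one in $\Phi$, and $G_0$ is its only neighbour. For such a curve, $\Omega\cdot E_i\leqslant1$ and $2a_i=a+\Omega\cdot E_i\leqslant2$. By Lemma~\ref{lemma:local}~(1), the centre of $\Sigma$ lies in $G_0\cup G$.

The divisor $D-a\hat G_0$ is effective, does not contain $G_0$, and has intersection number $a/2$ with $G_0$. At a $k$-point $P\in G_0\setminus G$, the local intersection number of $a(\hat G_0-G_0)$ with $G_0$ is at most $a/2$. Thus $((D-aG_0)\cdot G_0)_P\leqslant1$. By Lemma~\ref{lemma:local}~(1) again, the centre lies in $G$.

Put $b=\ord_GD$ and $t=\ord_G\Phi$, so that $\ord_\Gamma\Phi=t-1$. We have
\begin{align*}
t&=2,& \hat G&=\tfrac13E_1+\tfrac23E_2+E_3+\tfrac12E_4&&\text{for }{}^2\rD_5,\\
t&=3,& \hat G&=\tfrac12E_1+E_2+\tfrac23E_3+\tfrac13E_4&&\text{for }{}^2\rE_6.
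\end{align*}
From $D\geqslant b\hat G$ we get $b\leqslant\frac32a$ in the first case and $b\leqslant2a$ in the second. Therefore
$$
\theta=\max\Big\{0,\frac{b-1}{t-1}\Big\}\leqslant\frac a2.
$$
Put $\Delta=(D-\theta\Phi)/(1-\theta)$. Since $c(\Phi)\leqslant c(T)\leqslant2$, we have $c(\Delta)\geqslant2$.

The coefficient of $G$ in $\Delta$ is $b'=\min\{b,1\}$. That of $G_0$ is non-negative, and that of $\Gamma$ is at least $\frac{t-1}tb'\geqslant\frac12b'$. So $\Delta$ is effective near $G$. Now $(\Delta-b'G)\cdot G=2b'$. The curve $\Gamma$, which has no $k$-points, contributes at least $b'$ to this number. Hence the local intersection number at any $k$-point of $G$ is at most $b'\leqslant1$. Lemma~\ref{lemma:local}~(1) gives $c(\Delta)\leqslant1$, a contradiction.
\end{proof}

\subsection{Del Pezzo surfaces of degree $2$}

\begin{lemma}\label{lemma:d2}
If $d=2$, then $x$ is not of type $\rA_1$.
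\end{lemma}

\begin{proof}
Put $M=-K_Y-E_1$. Then $M^2=0$ and $h^0(M)\geqslant2$. A curve $C$ with $M\cdot C<0$ would be a $(-1)$-curve with $C\cdot E_1\geqslant2e$, where $e=e(C)$. This would give $(C+eE_1)^2\geqslant e^2$, contrary to \eqref{eq:Hodge}. So $M$ is nef.

Every anticanonical $\Q$-divisor $D=aE_1+\Omega$ satisfies
$$
\Omega\cdot E_1=2a,\qquad \Omega\cdot M=2-2a.
$$
Thus $a\leqslant1$, and the centre of $\Sigma$ is a point $P\in E_1$. Choose $M_P\in|M|$ through $P$. Its components are orthogonal to $M$, so $E_1$ is not among them. Let $D$ be adapted to $E_1+M_P$. Let $\Omega'$ be obtained from $\Omega$ by deleting the components of $M_P$. Then
$$
(\Omega'\cdot M_P)_P\leqslant2-2a,\qquad \mult_P\Omega'\leqslant\min\{2a,2-2a\}\leqslant1.
$$
By Lemma~\ref{lemma:local}~(4), we have $\Omega\neq\Omega'$ near $P$. So $D$ contains, with a coefficient $b>0$, a component $L_2$ of $M_P$ through $P$. This component is essential, and $D$ omits another essential component $L_1$. Hence $L_1$ and $L_2$ are lines of multiplicity one in $M_P$, we have $L_i\cdot E_1=1$, and the other components of $M_P$ are $(-2)$-curves.

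Start from $L_1$ and use repeatedly that $M_P$ is orthogonal to its components. We find a chain $L_1,\Gamma_1,\ldots,\Gamma_r,L_2$ of components of multiplicity one, in which consecutive curves have intersection number one. The $\Gamma_i$ are $(-2)$-curves of weight one. A mild point in degree $2$ has only one exceptional curve of weight one, so $r\leqslant1$. If $r=1$, then $D\cdot\Gamma_1=0$ gives $\ord_{\Gamma_1}D\geqslant b/2$. In either case $1=D\cdot L_1\geqslant a+b/2$.

Near $P$ we have $D=aE_1+bL_2+\Omega'$, with
$$
(\Omega'\cdot E_1)_P\leqslant2a-b\leqslant2(1-b),\qquad(\Omega'\cdot L_2)_P\leqslant2(1-a).
$$
This contradicts Lemma~\ref{lemma:local}~(3).
\end{proof}

\subsection{Points with a central curve}

\begin{lemma}\label{lemma:star}
The point $x$ is not of type $\rA_{2n-1}^*$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $R(k)=\varnothing$, so $\Sigma=Q$ and $Y$ maps onto a conic without $k$-points. All closed points of $Y$ have even degree, so all intersection numbers of integral divisors are even. Since $x$ is mild, either $n=1$ and $d\leqslant4$, or $n\in\{2,3\}$ and $d=2$.

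Let $n=1$. A curve $\Gamma$ that lies over $z\in\bar Z$ and meets $Q$ is essential, and its weight is divisible by $\deg z$. Hence $-K_Y\cdot\Gamma\geqslant\deg z\geqslant Q\cdot\Gamma$. So $-(K_Y+Q)$ is non-negative on all vertical curves. It is positive on a whole fibre. By \eqref{eq:section}, we get $0<-(K_Y+Q)\cdot\Theta=d-4$, which is false.

Let $d=2$. Put $X=2E_1+E_2$ if $n=2$, and $X=2E_1+2E_2+E_3$ if $n=3$. Then $X^2=-4$, so there is $T\in|-K_Y|$ with $T\geqslant X$. By parity, $T$ has a single essential component $\Gamma$, of multiplicity one. By \eqref{eq:hat}, we have $\Gamma\cdot\hat Q\geqslant4/n$. A divisor $D$ adapted to $T$ satisfies $D\geqslant2\hat Q$. Hence $2=D\cdot\Gamma\geqslant8/n$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:twistedA}
The point $x$ is not of type ${}^2\rA_{2n-1}$ or ${}^2\rA_{2n}$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $d\leqslant2$. Put $h=2/d$. Since $x$ is mild, either $n\leqslant h+1$, or $n=h+2$ and $x$ is of type $({}^2\rA_{2n-1})'$.

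\medskip
\textbf{Step 1.} We find an anticanonical $D$ with $c(D)=2$ and $a=\ord_QD\leqslant1$.

If $d=n=1$, then \eqref{eq:alcove} gives $2a=\Omega\cdot Q\leqslant1$.

If $n=h+2$, let $L$ be a line that meets $Q$. Then $(L+\frac n2\hat Q)^2\geqslant\frac n2-1=\frac1d$. By \eqref{eq:Hodge}, the divisor $d(L+\frac n2\hat Q)$ is anticanonical. For $D$ adapted to it we have $1=D\cdot L\geqslant a$.

The remaining pairs $(d,n)$ are $(2,1)$, $(2,2)$, $(1,2)$ and $(1,3)$. Let $L$ be a curve of degree one, and put $\lambda=L\cdot\hat Q$. Applying \eqref{eq:Hodge} to $L+\frac{n\lambda}2\hat Q$ and using $L^2\geqslant-1$, we get $\lambda^2\leqslant\frac2n(1+\frac1d)$. Moreover, $\lambda\in\mathbb Z$ if $n\leqslant2$, and $3\lambda\in\mathbb Z$ if $n=3$. Hence $\lambda\leqslant1$.

By \eqref{eq:RR}, we have
\begin{equation}\label{eq:h0}
h^0(-hK_Y-n\hat Q)\geqslant h+2-n\geqslant1.
\end{equation}
Take any $T\in|-hK_Y|$ with $T\geqslant n\hat Q$. Its essential part has degree $2$, and by \eqref{eq:hat} has intersection number $\frac2n\ord_QT\geqslant2$ with $\hat Q$. So there are two possibilities:
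\begin{itemize}
\item[(a)] $T$ has a single essential component, of degree $2$ and multiplicity one;
\item[(b)] every essential component $L$ has degree one and $L\cdot\hat Q=1$, and $\ord_QT=n$.
\end{itemize}
In both cases every essential component $\Gamma$ satisfies $\Gamma\cdot\hat Q\geqslant-K_Y\cdot\Gamma$. Let $D$ be adapted to $\frac1hT$, and let $\Gamma$ be an essential component that it omits. Then $-K_Y\cdot\Gamma=D\cdot\Gamma\geqslant a\hat Q\cdot\Gamma$, so $a\leqslant1$.

\medskip
\textbf{Step 2.} By \eqref{eq:hat}, we have $\Omega\cdot Q\leqslant\Omega\cdot\hat Q=2a/n$. For type ${}^2\rA_{2n-1}$ we have $n\geqslant2$, and this contradicts Lemma~\ref{lemma:local}~(1).

So $x$ is of type ${}^2\rA_{2n}$ with $n\leqslant h+1$, and the centre of $\Sigma$ is the double point $P$ of $Q$. Put $m=\mult_P\Omega\leqslant a/n$. Blow up $P$ and let $G$ be the exceptional curve. The proper transform of $Q$ has no $k$-points. Near the centre of $\Sigma$, the log pull-back of $D$ is therefore
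$$
bG+\tilde\Omega,\qquad b=2a+m-1,\qquad\tilde\Omega\cdot G=m\leqslant1.
$$
Lemma~\ref{lemma:local}~(1) gives $b>1$. This excludes $d=n=1$, where $m\leqslant a\leqslant\frac12$.

Suppose that $n=h$. By \eqref{eq:h0}, we can choose $T$ in Step~1 so that $T-n\hat Q$ passes through $P$. This excludes (b), since a curve $L\neq Q$ through $P$ has $L\cdot Q\geqslant2$. Let $\Gamma$ be the essential component of $T$. If $P\in\Gamma$, then $2=D\cdot\Gamma\geqslant2a+m$. Otherwise $\ord_QT\geqslant n+1$, so $\Gamma\cdot\hat Q\geqslant\frac{2(n+1)}n$. This gives $a\leqslant\frac n{n+1}$ and $2a+m\leqslant\frac{2n+1}{n+1}$. Both conclusions contradict $b>1$.

Suppose finally that $n=h+1$. Then $\mult_P(\frac1hT)\geqslant3$, so the log pull-back of $\frac1hT$ is at least $2G$. Hence $c(2G)\leqslant2$, where $c$ is now computed on the blow up. Since $m\leqslant\frac12$, we have $2-b\geqslant1-m\geqslant\frac12\geqslant m$. Write
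$$
bG+\tilde\Omega=(b-1)\cdot2G+(2-b)\Big(G+\frac1{2-b}\tilde\Omega\Big).
$$
By Lemma~\ref{lemma:local}~(1), the divisor in the last parentheses has $c\leqslant1$. Thus $2\leqslant2(b-1)+(2-b)=b\leqslant\frac32$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}~(I)}

By Lemmas~\ref{lemma:d1A}--\ref{lemma:twistedA}, the centre of $\Sigma$ on $S$ is a curve or a regular $k$-point.

\medskip
\textbf{Case 1.} The divisor $\Sigma$ is a curve on $Y$ without $k$-points.

We have $\Sigma^2+2=-K_Y\cdot\Sigma>0$ and $2-\Sigma^2=\Theta\cdot\Sigma>0$. As $\Sigma^2$ is even, it is zero. By Riemann--Roch, $\Sigma$ moves in a pencil, which has no base points. Together with $\phi$, this pencil defines a birational morphism $\psi\colon Y\to\bar Z\times\PP^1$ with $\psi^*(\bar Z\times\{\infty\})=\Sigma$. Write
$$
\psi_*D_0=2(\bar Z\times\{\infty\})+\sum a_z(\{z\}\times\PP^1),\qquad\sum a_z\deg z=2.
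$$
At least two of the $a_z$ are positive and $\deg z\geqslant2$, so all $a_z<1$. The divisor $D_0$ is the log pull-back of $\psi_*D_0$. If $\psi$ were not an isomorphism, its first exceptional curve would have a negative coefficient $a_z-1$ in $D_0$. So $S\cong\bar Z\times\PP^1$. This surface has degree $8$ and is not listed in (I).

\medskip
\textbf{Case 2.} The centre of $\Sigma$ on $Y$ contains a $k$-point $P$.

Then $S(k)\neq\varnothing$, so $d\leqslant4$. The point $P$ lies on no $(-2)$-curve. This is clear if $P$ is the centre. If the centre is a curve, then \eqref{eq:section} gives $d\geqslant3$, and in these degrees there is no $k$-point over a mild point. By Lemma~\ref{lemma:local}~(2), we have $\mult_PD>1$ for every anticanonical $D$ with $c(D)=2$.

If $d=1$, choose $T\in|-K_Y|$ through $P$. Its unique essential component $C$ contains $P$. For $D$ adapted to $T$ we get $1=D\cdot C\geqslant\mult_PD$, a contradiction.

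Thus $2\leqslant d\leqslant4$. Let $Y_1\to Y$ be the blow up of $P$, with exceptional line $G$. By Lemma~\ref{lemma:blowup}, it is a weak del Pezzo surface of degree $d-1\leqslant3$. The log pull-back of $D_0$ is effective and has support $Y_1\setminus U$. By the minimality of $d$, the corresponding del Pezzo surface has a singular $k$-point $x_1$ that is not mild. Let $R_1$ be its exceptional divisor and $\Phi_1$ its fundamental cycle.

Delete from $R_1$ the curves that meet $G$. Each remaining connected component is the exceptional divisor of a singular point of $S$. A type that is mild in degree $d$ is mild in degree $d-1$, even if the prime is dropped. Therefore $G$ meets $R_1$. Applying \eqref{eq:Hodge} to $G+\Phi_1$, we find two possibilities:
\begin{itemize}
\item[(i)] $G\cdot\Phi_1=1$, so $G$ meets a single curve $\Gamma\cong\PP^1_k$ of $R_1$, which has coefficient one in $\Phi_1$;
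\item[(ii)] $d=2$ and $G+\Phi_1\equiv-K_{Y_1}$, so $G$ meets exactly those curves of $R_1$ that are not orthogonal to $\Phi_1$.
\end{itemize}

Consider (i). The image of $\Gamma$ on $Y$ is a line, so $d\neq4$. Suppose that $\Gamma$ is the only curve of weight one in $R_1$. Then $x_1$ is of type $\rA_1$ or $({}^2\rA_{2n-1})'$. In the latter case, \eqref{eq:Hodge} applied to $G+\frac n2\hat\Gamma$ gives $n\leqslant2+\frac2{d-1}$. So $x_1$ is mild, which is false. Hence $R_1$ has another curve of weight one. That curve is $\PP^1_k$, so $S$ has a singular $k$-point not of type $\rA_1^*$. This forces $d=2$.

We have shown that $d=2$, and that (ii) holds if $x_1$ has a central curve.

Suppose that $x_1$ has no central curve. As it is not mild in degree $1$, its type is $\rA_n$ with $n\geqslant4$, $\rD_n$ with $n\geqslant5$, $\rE_n$, or ${}^2\rD_n$ with $n\geqslant6$. So $R_1$ contains a chain of four curves of weight one. The line $G$ meets either a single curve of $R_1$, or the two ends of a chain $\rA_n$. Hence two adjacent $(-2)$-curves of weight one remain on $Y$. They lie over a point that is not mild in degree $2$, a contradiction.

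Suppose that $x_1$ has a central curve $Q$. Then $R_1$ has $n\geqslant4$ components, and $G$ meets only $E_n$. The other $n-1$ curves lie over a mild point of $S$. So $n=4$, and this point has type $\rA_5^*$ or $({}^2\rA_5)'$. In the second case, a line on $Y$ that meets $Q$ cannot contain $P$, for it would become a second curve of weight one in $R_1$. It therefore stays a line on $Y_1$. Thus $x_1$ has type $\rA_7^*$ or $({}^2\rA_7)'$ and is mild. This contradiction completes the proof. \hfill$\square$

\section{Construction of cylinders}

Fix a Du Val del Pezzo surface $S$ and an ample $\Q$-divisor $H$ on it. Pull-backs of $H$ are denoted by the same letter. \emph{Throughout this section we assume that $S$ has no $H$-polar cylinder.} We shall deduce that $S$ is listed in Theorem~\ref{theorem:main}~(I).

\subsection{The general construction}\label{subsection:general}

\begin{lemma}\label{lemma:fibration}
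Let $F$ be a nef $\Q$-divisor on a regular surface $V$, with $F^2=0$ and $K_V\cdot F<0$. There is a morphism $\phi\colon V\to C$ onto a regular curve whose fibres are connected and numerically proportional to $F$. If a curve $G$ satisfies $0<G\cdot F<-K_V\cdot F$, then $G$ is a section, and $V\setminus G$ is a trivial $\Aff^1$-bundle over a dense open subset of $C$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $|mF|$ has a non-zero mobile part $M$ for large and divisible $m$. Since $M\cdot F=0$, the Hodge index theorem shows that $M$ is numerically proportional to $F$. So $M^2=0$ and $|M|$ has no base points. Let $\phi$ be the Stein factorisation of the resulting morphism. The canonical degree of the generic fibre is negative, hence equal to $-2$. The curve $G$ has degree one on this conic, which is therefore a projective line over $k(C)$.
\end{proof}

Let $V$ be $Y$ or the blow up of $Y$ at a $k$-point. Let $G\subset V$ be a regular conic of weight one such that
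\begin{equation}\label{eq:big}
-(K_V+G)\ \text{is big}.
\end{equation}

The cone $\overline{\mathrm{NE}}(V)$ is spanned by finitely many curves. To see this, write $-K_V\equiv2A+\Xi$ with $A$ ample and $\Xi$ effective. By the cone theorem \cite[Theorem~2.14]{Ta18}, the $(K_V+A)$-negative extremal rays are finite in number and are spanned by curves. Every other extremal ray is $\Xi$-negative, so it is spanned by a component of $\Xi$.

It follows that the largest number $\tau>0$ for which $H-\tau G$ is pseudoeffective is rational. Take the Zariski decomposition $H-\tau G\equiv F+N$. Here $F$ is nef, $N$ is effective with negative definite or empty support, and $F\cdot N=0$. By the maximality of $\tau$, we have $F^2=0$ and $G\not\subset\Supp(N)$.

Suppose that $F\not\equiv0$. Then $\tau G\cdot F=H\cdot F>0$, and \eqref{eq:big} gives $G\cdot F<-K_V\cdot F$. So $G$ is a section of the fibration of Lemma~\ref{lemma:fibration}, and $N$ is vertical. Replace $F$ by a numerically equivalent positive combination of the fibres over a large finite set. The complement of $\tau G+N+F$ is then a cylinder, contrary to our assumption. Therefore
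$$
H\equiv\tau G+N.
$$
The support of this divisor is connected, because $H$ is nef and big. If $G$ lies over a point of $S$, the support contains the whole fibre over that point, because $H$ is trivial on the fibre. Put $V^\circ=V\setminus\Supp(\tau G+N)$.

Contract $(-1)$-curves in $\Supp(N)$ and in its successive images, as long as there are any. We obtain $\sigma\colon V\to V'$. Put
$$
G'=\sigma(G),\qquad N'=(\sigma_*N)_{\mathrm{red}},\qquad B=G'+N'.
$$
The divisor $B$ is connected and supports a divisor of positive square, and $V'\setminus B\cong V^\circ$. The curves of $N'$ form a negative definite collection, and $K_{V'}$ is non-negative on them. Form $\hat G'$ with respect to $N'$. Then $(\hat G')^2>0$, so $\hat G'$ is nef and big. By \eqref{eq:big},
$$
(K_{V'}+G')\cdot G'\leqslant(K_{V'}+G')\cdot\hat G'<0.
$$
Hence $\chi(\mathcal O_{G'})\geqslant1=\chi(\mathcal O_G)$, and $G\to G'$ is an isomorphism.

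View $\sigma$ as a sequence of blow ups. Let $j$ be the sum of the degrees of the centres that lie on the images of $G$, and let $s$ be the sum of the degrees of the other centres. Then
$$
(G')^2=G^2+j,\qquad K_{V'}^2=K_V^2+j+s.
$$
Put
$$
J=-K_{V'}\cdot G'=(G')^2+2,\qquad w=-(K_{V'}+G')\cdot\hat G'>0,\qquad d'=K_{V'}^2-J.
$$
Suppose that $N'$ consists of $(-2)$-curves and $d'>0$. Then $(\hat G')^2=J-w$, and the Hodge index theorem gives $(J+d')(J-w)\leqslant J^2$. Under these two assumptions we therefore have
\begin{equation}\label{eq:key}
J>w,\qquad \frac1w\leqslant\frac1J+\frac1{d'}.
\end{equation}

A \emph{twig} of $B$ is a chain $C_1,\ldots,C_r$ of components isomorphic to $\PP^1_k$, with $C_i\cdot C_{i+1}=1$, such that the rest of $B$ is disjoint from $C_1,\ldots,C_{r-1}$ and has intersection number at most one with $C_r$. The next lemma rests on the classical elementary transformations of chains (cf.~\cite{Gi71}).

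\begin{lemma}\label{lemma:twig}
Every twig of $B$ is negative definite. This remains true after blow ups and blow downs in $B$. In particular, if $G\cong\PP^1_k$, then $N'\neq0$.
\end{lemma}

\begin{proof}
Take a twig that is not negative definite. Contracting a $(-1)$-curve in it gives another such twig. A chain with all $C_i^2\leqslant-2$ is negative definite. So after contractions and truncation we may assume that $C_r^2\geqslant0$.

Blow up the point where $C_r$ meets the rest of $B$, or any $k$-point of $C_r\setminus C_{r-1}$ if there is no such point. Repeat until $C_r^2=0$. If $r>1$, blow up once more and contract the proper transform of $C_r$. The new curve takes the place of $C_r$ and has square zero, while $C_{r-1}^2$ increases by one. After several such steps $C_{r-1}^2\geqslant0$, and we can shorten the twig.

In the end we obtain a component $C_1\cong\PP^1_k$ with $C_1^2=0$ and $(B-C_1)\cdot C_1\leqslant1$. Equality holds, since $B$ is connected and supports a divisor of positive square. By Lemma~\ref{lemma:fibration}, the curve $C_1$ is the support of a fibre of a morphism $\phi$ to a curve $C$. One component of $B$ is a section, and the others are vertical. Choose a non-zero regular function $f$ on the affine curve $C\setminus\phi(C_1)$ such that $V^\circ$ is a trivial $\Aff^1$-bundle over $\{f\neq0\}$. Then $f$ is regular on $V^\circ$. For small rational $\epsilon>0$, the divisor $\tau G+N+\epsilon\,\mathrm{div}(f)$ on $V$ is effective, and its complement is a cylinder. This contradicts our assumption.
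\end{proof}

\begin{lemma}\label{lemma:chains}
Suppose that $V$ is a weak del Pezzo surface. Then $N'$ consists of $(-2)$-curves, and $\sigma$ is an isomorphism over a neighbourhood of $N'$. Every one-dimensional fibre of $\sigma$ is a chain of curves of equal weight, with a $(-1)$-curve at one end and $(-2)$-curves elsewhere.
\end{lemma}

\begin{proof}
The anticanonical divisor is nef on $V'$ and on all intermediate surfaces. So $K_{V'}$ is trivial on the curves of $N'$, and no centre lies on a $(-2)$-curve. A centre on a $(-1)$-curve of weight $e$ must have degree exactly $e$, and it turns that curve into a $(-2)$-curve. The assertions follow.
\end{proof}

\subsection{Construction for high degrees}

\begin{lemma}\label{lemma:high}
Suppose that all singular $k$-points of $S$ are mild. If $d\geqslant4$, then $S$ contains no line. If $d\geqslant5$, then $S(k)=\varnothing$.
\end{lemma}

\begin{proof}
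If $d\geqslant4$ and there is a line, let $V=Y$ and let $G$ be that line. If $d\geqslant5$ and there is a $k$-point but no line, then this point is regular. In that case let $V$ be its blow up and let $G$ be the exceptional curve.

In both cases $G$ is a line on a weak del Pezzo surface $V$ with $K_V^2\geqslant4$. Condition \eqref{eq:big} holds, because $(K_V+G)^2=K_V^2-3>0$ and $K_V\cdot(K_V+G)>0$. No $(-2)$-curve $\Gamma$ on $V$ has $\Gamma\cdot G=1$. In the first case it would be a copy of $\PP^1_k$ over a singular point, which would then not be mild. In the second case its image on $Y$ would be a line.

Put $\delta=(\hat G')^2-(G')^2=2-w$. This is the maximum of $2G'\cdot X+X^2$ over divisors $X$ supported on $N'$. By Lemma~\ref{lemma:twig}, some curve $\Gamma\subset N'$ meets $G'$. By Lemma~\ref{lemma:chains}, we have $m=\Gamma\cdot G'\geqslant2$. Hence
$$
\delta\geqslant\frac{m^2}{2e(\Gamma)}\geqslant\frac m2\geqslant1.
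$$
Thus $w\leqslant1$. Since $d'=K_V^2-1+s\geqslant3$, the inequalities \eqref{eq:key} give $J=1$ and $1<\delta\leqslant\frac54$.

It follows that $m=e(\Gamma)=2$ and $N'\neq\Gamma$. So a second curve $\Gamma'\subset N'$ meets $G'$ or $\Gamma$. If it meets $G'$, the same equalities hold for $\Gamma'$, and $X=\frac12(\Gamma+\Gamma')$ gives $\delta\geqslant2$. If it meets $\Gamma$, then $(\Gamma\cdot\Gamma')^2\geqslant2e(\Gamma')$, and $X=\frac23\Gamma+t\Gamma'$ with the best $t$ gives $\delta\geqslant\frac89+\frac49=\frac43$. Both are impossible.
\end{proof}

\subsection{Construction from a singular point}

Let $x$ be a singular $k$-point of $S$. We show that it is mild.

Except for type ${}^2\rA_{2n}$, we take $V=Y$ and a curve $G\subset R$ such that
\begin{equation}\label{eq:volume}
d>-\hat G^2.
\end{equation}
Then $-K_Y-\hat G$ has positive square and positive degree, so \eqref{eq:big} holds. We have $J=j$ and $d'=d+s$. Call the connected components of $R-G$ \emph{branches}. By Lemma~\ref{lemma:chains}, each branch is either contracted entirely by $\sigma$ or \emph{survives} unchanged. As $B$ is connected, $N'$ is the union of the surviving branches. A branch containing curves of different weights always survives. If all branches survive, then $w=-\hat G^2$. Finally, $(G')^2=J-2\geqslant-1$ by \eqref{eq:key}.

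\begin{lemma}\label{lemma:nocentral}
If $x$ has no central curve, then it is mild.
\end{lemma}

\begin{proof}
Suppose that $x$ is not mild. In each case below, this implies \eqref{eq:volume} for the chosen $G$, and we contradict Lemma~\ref{lemma:twig}.

\medskip
\textbf{Case 1.} Type $\rA_n$. Let $G$ be a middle curve of the chain. Then $-\hat G^2$ equals $2$, $\frac32$, $1$ for $n=1,2,3$, and is at most $\frac56$ for $n\geqslant4$. The whole of $B$ is a twig, and it is not negative definite.

\medskip
\textbf{Case 2.} Types $\rD_n$, $\rE_6$, $\rE_7$, $\rE_8$. Let $G$ be an arm of length one of the Dynkin diagram. Then $-\hat G^2$ equals $\frac4n$, $\frac12$, $\frac27$, $\frac18$, respectively, and $R-G$ is a chain. The curve $G'$ is a twig, so $(G')^2=-1$. After contracting it, the whole boundary becomes a twig that is not negative definite.

\medskip
\textbf{Case 3.} Type ${}^2\rD_n$ with $d\geqslant2$. Let $G=E_1$, so that $\hat G^2=-1$. The unique branch survives. Hence $w=1$ and $J\geqslant2$, and $G'$ is a twig of non-negative square.

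\medskip
\textbf{Case 4.} Type ${}^2\rD_n$ with $d=1$ and $n\geqslant6$. Let $G=E_2$, so that $\hat G^2=-\frac12$. The branch $E_3+\cdots+E_{n-1}$ survives. If $E_1$ is contracted, then $w=1$ and we conclude as in Case~3. Otherwise $E_1,G',E_3$ is a twig, because $E_3\cdot E_4=1$ for $n\geqslant6$. It is not negative definite, since $(E_1+2G'+E_3)^2\geqslant0$.

\medskip
\textbf{Case 5.} Types ${}^3\rD_4$ and ${}^2\rE_6$ with $d\geqslant2$. Let $G=E_1$, so that $\hat G^2=-\frac12$. If the unique branch survived, \eqref{eq:key} would give $2\leqslant1+\frac12$. So $N'=0$.
\end{proof}

\begin{lemma}\label{lemma:odd}
If $x$ is of type ${}^2\rA_{2n-1}$ or $\rA_{2n-1}^*$, then it is mild.
\end{lemma}

\begin{proof}
Suppose not. Then $d>2/n$, so we can take $G=Q$.

Assume that $N'\neq0$. Then $n\geqslant2$ and $w=2/n$. The inequalities \eqref{eq:key} leave only the following possibilities:
$$
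n=2,\ d\leqslant2;\qquad n=3,\ d=1;\qquad n=3,\ d=2,\ J=1;\qquad n=4,\ d=J=1.
$$
If $J=1$, then $\sigma$ contracts a curve of weight one that meets $Q$. This is not a $(-2)$-curve, since $Q$ is the only curve of weight one in $R$. So it is a line. Thus $x$ is mild in all four cases.

Hence $N'=0$ and $w=2$. By Lemma~\ref{lemma:twig}, the type is $\rA_{2n-1}^*$. So $J$ is even, and \eqref{eq:key} becomes
$$
J\geqslant4,\qquad d+s\leqslant2+\frac4{J-2}\leqslant4.
$$
If $n=1$, this shows that $x$ is mild.

Let $n\geqslant2$. By Lemma~\ref{lemma:chains}, the branch $E_2+\cdots+E_n$ and a $(-1)$-curve $L$ of weight $2$ attached to one of its ends form a fibre of $\sigma$. Since $G'$ is regular, $Q$ meets only one curve of this fibre, namely $E_2$. So $s\geqslant2$ and $d\leqslant2$. Thus $x$ is mild if $n\leqslant3$.

Let $n\geqslant4$. If $L$ met $E_n$, then $L,E_n,\ldots,E_3$ would all contribute to $s$, giving $s\geqslant6$. So $L$ meets $E_2$. Then $E_2,\ldots,E_n$ all contribute to $j$, and $J\geqslant2(n-1)$. The displayed inequality forces $n=4$ and $d=1$. Again $x$ is mild, a contradiction.
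\end{proof}

\begin{lemma}\label{lemma:even}
If $x$ is of type ${}^2\rA_{2n}$, then it is mild.
\end{lemma}

\begin{proof}
Suppose not. Then $nd\geqslant3$. Let $\rho\colon V\to Y$ be the blow up of the double point $P$ of $Q$, and let $G$ be the exceptional curve. The proper transform $\tilde Q$ has weight $2$, with $\tilde Q^2=-6$ and $K_V\cdot\tilde Q=G\cdot\tilde Q=2$. Put $r=2n+1$. With respect to $\tilde Q,E_2,\ldots,E_n$ we have
$$
\hat G=G+\frac1r\big(n\tilde Q+(n-1)E_2+\cdots+E_n\big),\qquad\hat G^2=-\frac1r.
$$
The divisor $-\rho^*K_Y-2\hat G$ has square $d-\frac4r>0$ and meets $-\rho^*K_Y$ positively, so it is big. Since $-(K_V+G)=-\rho^*K_Y-2G$, condition \eqref{eq:big} holds.

Let $C$ be a curve on $Y$ with $l=-K_Y\cdot C>0$. If $\mult_PC\geqslant l$, then $C\cdot\hat Q\geqslant2l$. As $C^2\geqslant-l$, this gives $(C+nl\hat Q)^2\geqslant(2n-1)l^2$, contrary to \eqref{eq:Hodge}. So $K_V$ is negative on the proper transform of $C$.

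Put $Q'=\sigma_*\tilde Q$. As in Lemma~\ref{lemma:chains}, it follows that each curve of $N'$ other than $Q'$ comes from a $(-2)$-curve of $Y$ and contains no centre. The divisor $B$ is connected, and $N'\neq0$ by Lemma~\ref{lemma:twig}. Hence $N'$ is either $Q'$ or $Q'+E_2+\cdots+E_n$. The number $K_{V'}\cdot Q'=\sigma^*K_{V'}\cdot\tilde Q$ is even and lies between $0$ and $2$.

\medskip
\textbf{Case 1.} $K_{V'}\cdot Q'=2$. No centre lies on $Q'$, so the whole chain survives unchanged. Thus $(\hat G')^2=j-\frac1r$, and $j\geqslant1$. The divisor $A=G'-K_{V'}$ is orthogonal to the curves of $N'$, and it satisfies $A\cdot G'=2j$ and $A^2\geqslant d+4j$. The Hodge index theorem gives
$$
(d+4j)\Big(j-\frac1r\Big)\leqslant4j^2,\qquad\text{that is,}\qquad d\Big(r-\frac1j\Big)\leqslant4.
$$
So $nd\leqslant2$, a contradiction.

\medskip
\textbf{Case 2.} $K_{V'}\cdot Q'=0$. Now $Q'$ is a $(-2)$-curve of weight $e\leqslant2$, and $G'\cdot Q'\geqslant2$. From
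$$
2>2-w=(\hat G')^2-(G')^2\geqslant\frac{(G'\cdot Q')^2}{2e}
$$
we get $e=G'\cdot Q'=2$. So no centre lies on both $G'$ and $Q'$. Some centre lies on $Q'$, and its degree is even. Thus $s\geqslant2$. If $E_2$ is contracted, then the fibre of $\sigma$ containing it lies over a point of $Q'$ and has at least two components, so $s\geqslant4$.

The divisor $N'$ is a chain of $l$ curves of weight $2$, where $l\in\{1,n\}$. Therefore $w=\frac2{l+1}$, and $d'=d-2+s\geqslant d$. By \eqref{eq:key}, either $l\leqslant2$ and $d'\leqslant2$, or $l=3$ and $d'=1$. In particular $s<4$, so $l=n$. We conclude that either $n\leqslant2$ and $d\leqslant2$, or $n=3$ and $d=1$. Then $x$ is mild, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}~(II)}

Suppose that $S$ has no $H$-polar cylinder for some ample $\Q$-divisor $H$. By Lemmas~\ref{lemma:nocentral}, \ref{lemma:odd} and~\ref{lemma:even}, all singular $k$-points of $S$ are mild. By Lemma~\ref{lemma:high}, the surface has no line if $d=4$, and no $k$-point if $d\geqslant5$.

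Finally, let $C$ be a regular conic and let $z\in C$ be a closed point. Every ample $\Q$-divisor on $C\times\PP^1$ is $\Q$-linearly equivalent to a positive combination of $C\times\{\infty\}$ and $\{z\}\times\PP^1$. The complement of these two curves is a cylinder, so $S\not\cong C\times\PP^1$. Therefore $S$ is listed in (I). \hfill$\square$

\begin{thebibliography}{CPW16b}

\bibitem[BV25]{BV25} G.~Belousov, N.~Viswanathan, \emph{Cylinders in del Pezzo surfaces with du Val singularities}, arXiv:2512.14634.

\bibitem[BT22]{BT22} F.~Bernasconi, H.~Tanaka, \emph{On del Pezzo type surfaces in positive characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022), 197--253.

\bibitem[Ch14]{Ch14} I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. \textbf{79} (2014), 83--101.

\bibitem[CPW16a]{CPW16a} I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

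\bibitem[CPW16b]{CPW16b} I.~Cheltsov, J.~Park, J.~Won, \emph{Cylinders in singular del Pezzo surfaces}, Compos. Math. \textbf{152} (2016), 1198--1224.

\bibitem[CPW17]{CPW17} I.~Cheltsov, J.~Park, J.~Won, \emph{Cylinders in del Pezzo surfaces}, Int. Math. Res. Not. (2017), 1179--1230.

\bibitem[Cr06]{Cr06} A.~Crachiola, \emph{The hypersurface $x+x^2y+z^2+t^3=0$ over a field of arbitrary characteristic}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1289--1298.

\bibitem[DK18]{DK18} A.~Dubouloz, T.~Kishimoto, \emph{Cylinders in del Pezzo fibrations}, Israel J. Math. \textbf{225} (2018), 797--815.

\bibitem[Gi71]{Gi71} M.~Gizatullin, \emph{Quasihomogeneous affine surfaces}, Math. USSR-Izv. \textbf{5} (1971), 1057--1081.

\bibitem[KPZ13]{KPZ13} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{$\Ga$-actions on affine cones}, Transform. Groups \textbf{18} (2013), 1137--1153.

\bibitem[KPZ14]{KPZ14} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Unipotent group actions on del Pezzo cones}, Algebr. Geom. \textbf{1} (2014), 46--56.

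\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[LNS26]{LNS26} D.-W.~Lee, M.~Nagaoka, M.~Sawahara, \emph{Cylindricity of log del Pezzo surfaces in characteristic five}, arXiv:2611.12341.

\bibitem[Li69]{Li69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Sa23]{Sa23} M.~Sawahara, \emph{Cylindrical ample divisors on Du Val del Pezzo surfaces}, arXiv:2304.12755.

\bibitem[Sa24a]{Sa24a} M.~Sawahara, \emph{Cylinders in canonical del Pezzo fibrations}, Ann. Inst. Fourier \textbf{74} (2024), 1--69.

\bibitem[Sa24b]{Sa24b} M.~Sawahara, \emph{Polarized cylinders in Du Val del Pezzo surfaces of degree two}, arXiv:2412.09848.

\bibitem[Ta18]{Ta18} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018), 345--376.

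\end{thebibliography}

\end{document}
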